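\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\mycase}[1]{\medskip\noindent$\bullet$ \emph{Case #1}}

\begin{document}

\title{Trialities Without Dualities: the Wilson classes that occur in an orbit of the ribbon group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams and Ellis-Monaghan gave a criterion for an orbit of the ribbon group to contain a ribbon graph with one prescribed self-twuality. We determine, for every orbit of connected ribbon graphs and every subgroup $K$ of the Wilson group, whether the orbit contains a graph whose group of self-twualities is exactly $K$. If some graph in the orbit is invariant under $K$, then some graph in the orbit is invariant under $K$ and nothing more. There are exactly four exceptional orbits when $K$ is trivial, exactly eight when $K$ has order three, and none otherwise. In particular, every connected self-trial ribbon graph with at least ten edges has a twisted dual that is self-trial but not self-dual, and ten is best possible. We also classify the connected canonically self-trial ribbon graphs, answering a question of Abrams and Ellis-Monaghan. The proofs use no computer search.
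\end{abstract}

\maketitle

\section{Introduction}

Geometric duality and Petrie duality generate a group of six operations on cellularly embedded graphs. Wilson \cite{Wil79} placed a regular map in Class I, II, III or IV according as the operations that fix it up to isomorphism form a subgroup of order $1$, $2$, $3$ or $6$, and the same definition applies to any embedded graph. The partial duality of Chmutov \cite{Chm09} and the twisted duality of Ellis-Monaghan and Moffatt \cite{EMM12} apply these operations to edges independently. The graphs obtained from $G$ in this way form its \emph{orbit} under the ribbon group. As in \cite{AEM}, an operation that fixes a graph is called a \emph{self-twuality} of it.

Abrams and Ellis-Monaghan showed that self-twuality can be detected from any member of an orbit. Their main theorem \cite[Theorem 5.5]{AEM} takes a single operation $g$ and decides whether an orbit contains a graph fixed by $g$, through a condition on the cycles of an element of a stabilizer. Li, Jin and Yan \cite{LJY} have since extended this criterion to set systems and delta-matroids. Neither result controls which other operations fix the graph that it produces, and so neither determines its Wilson class.

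This matters most for Class III, the graphs that are self-trial but not self-dual. After Wilson's first example, infinite families of regular maps in Class III were constructed by Jones and Poulton \cite{JP10} and by Leemans and Stokes \cite{LS}. In \cite{AEM}, small examples were found by computer, and one further infinite family was shown to be non-self-dual by a case analysis specific to that family. These constructions all concern particular graphs or groups.

Here we determine the Wilson classes that occur in every orbit of connected graphs. Our main result, Theorem \ref{main}, says that if an orbit contains a graph fixed by a subgroup $K$ of the Wilson group, then it contains a graph whose group of self-twualities is exactly $K$, apart from a short list of exceptions that we give in full. The largest exception has nine edges. Thus from ten edges on, an orbit meets Class III as soon as it contains a self-trial graph, or even a graph with an automorphism of order three. We also answer the question in \cite[Section 9]{AEM} of whether there are canonically self-trial graphs, that is, graphs whose triality takes each edge to itself. Theorem \ref{canonical} describes all the connected ones, and some of them are in Class III.

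We work with the medial graph, which determines the orbit \cite{EMM12}. The members of the orbit correspond to colorings of the transitions of this 4-regular graph, so the task is to break unwanted symmetries by a coloring, as in the study of distinguishing numbers \cite{AC96,Tuc13}. The difficulty is that every vertex receives all three colors, so that a coloring need not mark any vertex visibly. Our main device is to mark vertices in a character or a monomial on the space of colorings, and then to average it over the symmetries.

Sections \ref{sec.medial} and \ref{sec.classes} set up colorings and state the main theorem. Section \ref{sec.I-II} treats Classes I and II. Section \ref{sec.framework} develops the tools for Class III, and Section \ref{sec.III} completes the proof. Section \ref{sec.new} gives applications, and Section \ref{sec.further} some open problems. Numbered references to \cite{AEM} are to its arXiv version.

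\section{Ribbon graphs and colored medial graphs}\label{sec.medial}

All ribbon graphs in this paper are connected and have at least one edge. Abstract graphs may have loops and multiple edges. Their automorphisms are permutations of half-edges, and so may reverse loops and permute parallel edges. A \emph{$p$-element} of a group is an element whose order is a power of $p$.

Let $F$ be a connected 4-regular abstract graph. A \emph{transition} at a vertex $v$ is a partition of the four half-edges at $v$ into two pairs. We write $\T_v$ for the set of three transitions at $v$, and $\T$ for the set of all transitions. A \emph{coloring} of $F$ is a map $c\colon\T\to\Z_3$ that is bijective on each $\T_v$.

A ribbon graph $G$ determines a pair $(F,c)$ in which $F$ is its medial graph. The vertices of $F$ are the edge ribbons of $G$, the half-edges are the corners of these ribbons, and the edges are the arcs of vertex boundaries between consecutive ribbons. The corners of a ribbon are paired along its ends (color $0$), along its sides (color $1$), and diagonally (color $2$). Every pair $(F,c)$ arises in this way, and isomorphisms of ribbon graphs correspond to color-preserving isomorphisms. This is Lins's encoding \cite{Lins}; see also \cite[Section 8.5]{AEM}.

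The partial dual $\delta$ interchanges the colors $0$ and $1$ at one vertex of $F$, and the twist $\tau$ interchanges $1$ and $2$. Hence the orbit of $G$ consists of the ribbon graphs given by all colorings of $F$, which is the theorem of \cite{EMM12} mentioned above. We identify $\fS=\langle\delta,\tau\rangle$ with the group of maps $g\colon i\mapsto\varepsilon(g)i+j$ of $\Z_3$, where $\varepsilon(g)=\pm1$. Thus $\tau(i)=-i$, and the subgroup of order three is the group $\Z_3$ of translations. Applying $g$ to all edges of $G$ replaces $c$ by $g\circ c$.

\begin{definition}
A \emph{symmetry} of $c$ is an element $b\in\Aut F$ such that $c\circ b=\rho_c(b)\circ c$ for some $\rho_c(b)\in\fS$. The symmetries form a group $B(c)$, and $\rho_c\colon B(c)\to\fS$ is a homomorphism. Its image $W(c)=W(G)$ is the group of self-twualities of $G$, and its kernel is the automorphism group of $G$.
\end{definition}

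We say that an automorphism \emph{rotates} a vertex $v$ of degree four if it fixes $v$ and acts as a 3-cycle on its half-edges, or equivalently on $\T_v$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item An element of $\ker\rho_c$ that fixes a vertex has order at most two.
\item A non-identity 3-element of $\Aut F$ that fixes a vertex rotates some vertex.
\item Suppose that an automorphism $y$ of an abstract graph rotates $v$. Then either $y$ cyclically permutes three parallel edges at $v$, or $v$ has four distinct neighbors, of which $y$ fixes one and cyclically permutes the others.
\end{enumerate}
\end{lemma}

\begin{proof}
A permutation of four half-edges that fixes all three transitions is the identity or a double transposition. By connectivity, an element of $\ker\rho_c$ that fixes a half-edge is therefore trivial, and (1) follows. A 3-element that rotates no vertex fixes every half-edge at every fixed vertex, so (2) also follows from connectivity. In (3) there is no loop at $v$, since $y$ fixes no transition there, and the far ends of the three permuted edges form an orbit of size one or three.
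\end{proof}

Loops and multiple edges carry invariants of a coloring. At a vertex with a loop or a double edge (exactly two parallel edges), the \emph{special} transition is the one that pairs the half-edges of that loop or double edge. Automorphisms preserve the set of special transitions.

Now suppose that a triple edge joins $u$ to $v$. Identify each transition at $u$ or $v$ with the edge of the triple that it pairs with the fourth half-edge. Then $c$ gives two bijections $c_u,c_v$ from the triple to $\Z_3$, and we call $w=c_vc_u^{-1}\in\fS$ the \emph{label} of the triple edge. Two colorings of $u$ and $v$ have the same label if and only if they differ by a permutation of the three edges. Interchanging $u$ and $v$ inverts $w$, and replacing $c$ by $g\circ c$ conjugates $w$ by $g$.

\begin{example}\label{words}
Let $L_n$ be the $n$-cycle with a loop added at each vertex, so that $L_1$ is a vertex with two loops. Reversing a loop interchanges the two non-special transitions at its vertex. So the isomorphism class of a coloring of $L_n$ is given by the word of colors of its special transitions, up to cyclic shifts and reversal.

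Let $R_m$ be the cycle $u_1v_1\cdots u_mv_m$ with each edge $u_iv_i$ tripled. Thus $R_1$ has four parallel edges, any three of which may serve as its triple edge. The isomorphism class of a coloring of $R_m$ is given by its word of labels $(w_1,\dots,w_m)$, up to cyclic shifts and replacement by $(w_m^{-1},\dots,w_1^{-1})$.
\end{example}

We also write $D_n$, for $n\geq3$, for the $n$-cycle with every edge doubled. The graph $K^+$ is $K_{3,3}$ with a perfect matching doubled, and $\Pi^+$ is the triangular prism with the three edges between its triangles doubled.

\section{Wilson classes and the ribbon group action}\label{sec.classes}

We first decide when an orbit contains a graph with at least a given group of self-twualities. For cyclic $B$, Item (1) below is \cite[Theorem 5.5]{AEM} expressed in terms of the medial graph.

\begin{proposition}\label{criterion}
Let $F$ be a connected 4-regular graph.
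\begin{enumerate}
\item Let $B\leq\Aut F$ and let $\rho\colon B\to\fS$ be a homomorphism. The colorings with $c\circ b=\rho(b)\circ c$ for all $b\in B$ are obtained by choosing independently, at one vertex $v$ of each $B$-orbit, a bijection $\T_v\to\Z_3$ that satisfies this equation for all $b$ fixing $v$. Some coloring has $W(c)\supseteq K$ if and only if these choices are possible for some $B$ and $\rho$ with $\rho(B)=K$.
\item $F$ has a self-trial coloring if and only if it has an automorphism of order three that rotates every vertex it fixes.
\item If $F$ has a self-Petrial coloring, then there are a coloring $c$ and an automorphism $b$ such that $c\circ b=-c$, $b^4=1$, and $b^2$ fixes a vertex.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the rule $c(bt)=\rho(b)c(t)$ extends the chosen bijections consistently. If $W(c)\supseteq K$, we may take $B=\rho_c^{-1}(K)$.

The condition in (2) is sufficient by (1). Conversely, let $b\in B(c)$ be a 3-element with $\rho_c(b)\neq1$. If $b$ has order three, it is as required. Otherwise a power of $b$ of order three lies in $\ker\rho_c$, and it fixes no vertex by Lemma \ref{basic}(1).

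For (3), take a 2-element $b$ with $c\circ b=-c$. If $b^2$ fixes no vertex, then all vertex stabilizers in $\langle b\rangle$ lie in $\langle b^4\rangle$ and preserve $c$, so (1) gives a coloring $c'$ with $c'\circ b^2=-c'$. Repeating this, we may assume that $b^2$ fixes a vertex. Then $b^4=1$ by Lemma \ref{basic}(1).
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a connected ribbon graph with medial graph $F$, and let $K$ be a subgroup of $\fS$. Then the following are equivalent:
\begin{enumerate}
\item The orbit of $G$ contains a graph $H$ with $W(H)=K$.
\item The orbit of $G$ contains a graph $H$ with $W(H)\supseteq K$, and neither of the following holds:
\begin{enumerate}
\item $|K|=1$ and $F$ is one of $L_1,\ L_2,\ R_1,\ R_2$;
\item $|K|=3$ and $F$ is one of $R_1,\ R_2,\ L_3,\ L_6,\ L_9,\ D_6,\ K^+,\ \Pi^+$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Each of the eight graphs in (b) has a self-trial coloring by Proposition \ref{criterion}(2), so none can be dropped from the list. There is nothing to prove when $K=\fS$. The cases $|K|=1,2,3$ are Propositions \ref{classI}, \ref{classII} and \ref{classIII}.

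\section{Graphs in Classes I and II}\label{sec.I-II}

A \emph{transition system} $T$ is a choice of one transition at each vertex. It decomposes $F$ into closed trails, whose number we denote by $\nu(T)$. Following $T$ away from a vertex $v$ pairs up the half-edges at $v$, and we call this pairing the \emph{preferred} transition of $T$ at $v$. If $T$ is varied at $v$ alone, the preferred transition gives one more closed trail than each of the other two. A coloring is a triple $(T_0,T_1,T_2)$ of disjoint transition systems, and $W(c)$ is trivial if the three numbers $\nu(T_i)$ are distinct.

\begin{proposition}\label{classI}
$F$ has a coloring with $W(c)=1$ if and only if it is not $L_1$, $L_2$, $R_1$ or $R_2$.
\end{proposition}

\begin{proof}
Any one or two colors are fixed or interchanged by some transposition. For any $w_1,w_2\in\fS$, conjugation by some transposition either inverts both or interchanges them. By Example \ref{words}, every coloring of the four listed graphs therefore has a self-twuality. The list includes all graphs with at most two vertices. Let $F$ be any other graph, with $n$ vertices.

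\mycase{$n\leq4$.} Every vertex has a loop or a multiple edge. Call a vertex with a special transition, or a triple edge, a \emph{mark}. Give each triple edge a transposition as its label. The color of a mark is the color of its special transition or the fixed point of its label, and these colors can be chosen independently. If there are $k\geq3$ marks, use the three colors $k-1$, $1$ and $0$ times. Otherwise $n=3$ and there is one mark of each kind, and we color them differently. In both cases $W(c)=1$.

\mycase{$F=K_5$.} The systems of closed trails $\{123,\,145,\,2435\}$, $\{124,\,3152354\}$ and $\{1254234135\}$ use different transitions at every vertex, and have $3$, $2$ and $1$ members.

\mycase{$n\geq5$ and $F\neq K_5$.} A shortest cycle misses at least three vertices. This is clear if its length is at most three. If it is longer, at least eight edges leave it, and these cannot end at only two vertices without forming a triangle. Delete the edges of this cycle, set aside any components that are cycles, and suppress vertices of degree two. What remains is 4-regular with at least three vertices, so it has a cycle that misses a vertex. After deleting that cycle we still have a vertex of degree four, and hence at least two more closed trails. So there is a system $T_0$ with $\nu(T_0)=k\geq4$.

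There is a system $T_1$ disjoint from $T_0$ with $\nu(T_1)=1$. This is Kotzig's theorem \cite{Kot68}: where two closed trails meet, either of the other transitions merges them. Let $T_2$ consist of the remaining transitions. We are done unless $\nu(T_2)\in\{1,k\}$. If $\nu(T_2)=k$, interchange $T_1$ and $T_2$ at a vertex where two trails of $T_2$ meet. The three numbers become $k$, at most $2$, and $k-1$. If $\nu(T_2)=1$, recolor one vertex so that $T_1$ receives its preferred transition and $T_2$ does not receive its own. The three numbers become at least $3$, $2$ and $1$.
\end{proof}

The subgroups of order two are conjugate, and $W(g\circ c)=gW(c)g^{-1}$. So for Class II it suffices to treat $\langle\tau\rangle$. Throughout the rest of the paper $\omega=e^{2\pi i/3}$.

\begin{proposition}\label{classII}
If $F$ has a self-Petrial coloring, then it has one that is not self-trial.
\end{proposition}

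\begin{proof}
Take $b$ as in Proposition \ref{criterion}(3), and let $Y$ be the set of colorings with $c\circ b=-c$. In this proof an \emph{orbit} is an orbit of $\langle b\rangle$ on vertices. A member of $Y$ is chosen independently on each orbit, in two ways at a fixed vertex and in six ways on an orbit of size two or four.

Suppose that $F$ has a triple edge. Recolor a member of $Y$ at the ends of the triple edges so that every label is $\tau$. The result $c$ is not self-trial. It is self-Petrial, since $c$ and $-c\circ b$ have the same labels and agree at all other vertices.

Suppose next that the stabilizer in $\Aut F$ of some vertex fixes a transition $t$ at that vertex. The images of $t$ under $\Aut F$ include at most one transition at each vertex, so some member of $Y$ gives them all color $0$. That coloring is not self-trial.

We may now assume that $F$ is simple and that every vertex is rotated by some 3-element of $\Aut F$. Let $\ell$ be the girth. Call vertices $u,v$ \emph{opposite} if they are at distance $\lfloor\ell/2\rfloor$ on an $\ell$-cycle, and call the transitions that this cycle uses at $u$ and $v$ opposite as well.

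A transition at $u$ is opposite to at most one transition at $v$. Indeed, if $\ell$ is even, the paths of length $\ell/2$ from $u$ to $v$ are internally disjoint. Two such paths give one opposite pair of transitions, and three or four give a bijection $\T_u\to\T_v$. If $\ell$ is odd, the path of length $(\ell-1)/2$ is unique, and distinct paths of length $(\ell+1)/2$ differ in both their first and their last edges.

Put $z(t)=\omega^{c(t)}$, so that $z(bt)=\overline{z(t)}$ for $c\in Y$, and let
\[
f(c)=\sum z(t)z(t'),
\]
summed over the unordered pairs of opposite transitions. A self-trial coloring has $f(c)=\omega^2f(c)$, and so $f(c)=0$. It therefore suffices to show that $f$ is not constant on $Y$.

\mycase{1: $b$ fixes a vertex $u$ of an $\ell$-cycle.} Choose $t\in\T_u$ with $bt\neq t$. Since $u$ is rotated by an automorphism, $t$ is opposite to some $t'\in\T_v$. Let $S$ be the sum of $z$ over the transitions opposite to $t$. Interchanging the colors of $t$ and $bt$ changes $f$ by $\pm(\omega-\overline\omega)(S-\overline S)$, so it is enough that $\im S$ be non-constant.

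Consider the contribution to $\im S$ from the orbit of $v$. If $bv=v$, it is $\im z(t')$, and $bt'\neq t'$ because $bt'$ is opposite to $bt$. If $bv\neq v$, then since $b^2t=t$ it is a positive multiple of $\im z(t')$ or of $\im(z(t')-z(t''))$. The second form occurs when some $t''\in\T_v$ is opposite to $bt$, and then $t''\neq t'$. In every case the contribution is non-constant, and the other orbits are colored independently.

\mycase{2: Case 1 fails, and opposite vertices $u,v$ lie in different orbits.} We may add $i$ to the colors at $u$ and $j$ to those at $v$, extending this over their orbits. The terms of $f$ that are multiplied by $\omega^{i+j}$ are those from pairs between $\{u,b^2u\}$ and $\{v,b^2v\}$. If $f$ is constant, these terms sum to zero. Hence
\[
\sum_{t\in\T_u,\ t'\in\T_v}M(t,t')z(t)z(t')=0
\]
for all colorings of $u$ and $v$, where $M(t,t')$ is the number of members of the set $\{t',b^2t'\}$ opposite to $t$. The permutations of $(1,\omega,\overline\omega)$ span the vectors with sum zero, so $M(t,t')$ has the form $\alpha_t+\beta_{t'}$. A non-negative, non-zero matrix of this form has a row or column with no zero entry. This is impossible, since $M$ is a $3\times3$ integer matrix with row and column sums at most two.

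\mycase{3: opposite vertices always lie in the same orbit.} We claim that there is a vertex $u$ for which the number of opposite pairs of transitions between $u$ and $b^2u$ is one or two.

If $\ell$ is odd, all vertices of an $\ell$-cycle lie in one orbit. So $\ell=3$, and this orbit spans a $K_4$. Each of its edges lies in exactly two triangles, which proves the claim.

Suppose that $\ell$ is even and that no two vertices are joined by three paths of length $\ell/2$. Let $u$ lie on an $\ell$-cycle. A 3-element rotating $u$ can fix no vertex opposite to $u$, so there are at least three such vertices. They include $b^2u$, and the claim follows.

Finally, suppose that three paths of length $\ell/2$ join $x$ to $x'$. Let $u_i$ and $u_i'$ be the neighbors of $x$ and $x'$ on the $i$th path. Then $u_i$ is opposite to $u_j'$ for $i\neq j$. If $\ell\geq6$, this puts six vertices in one orbit. So $\ell=4$, and $u_1,u_2,u_3$ lie in an orbit $O$ of four pairwise opposite vertices. Two of the $u_i$ have the form $u,b^2u$, and the claim holds unless these have a third common neighbor. In that event $x$ and $x'$ lie in a second orbit $O'$ of size four. The bipartite graph between $O$ and $O'$ is regular, and $x,x'$ have three common neighbors in it, so it is $K_{4,4}$. Then it is all of $F$, and $b^2$ fixes no vertex, contrary to our choice. This proves the claim.

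Now $f$ is a sum of contributions from single orbits. On the orbit of $u$, the pairs between $\{u,b^2u\}$ and $\{bu,b^3u\}$ contribute terms $2\re(z(t)\overline{z(t')})$ with $t,t'\in\T_u$, and these are constant. The other pairs contribute one or two terms $2\re(z(t)z(t'))$ with $t,t'\in\T_u$. Such a term equals $2\re z(t^*)$, where $t^*=t$ if $t=t'$ and $t^*$ is the third transition otherwise. A sum of one or two such terms is not constant.
\end{proof}

\section{A framework for trialities without dualities}\label{sec.framework}

A duality of a self-trial graph need not normalize a given triality, but one can be found that normalizes a Sylow 3-subgroup. We therefore work with 3-groups of symmetries.

\begin{definition}
A \emph{trial group} is a 3-subgroup $P\leq\Aut F$, with a surjective homomorphism $\rho\colon P\to\Z_3$, for which the set
\[
X=\{c\mid c(pt)=c(t)+\rho(p)\text{ for all }p\in P,\ t\in\T\}
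\]
of colorings is non-empty. It is \emph{free} if it acts freely on the vertices.
\end{definition}

If $c$ is self-trial, a Sylow 3-subgroup of $B(c)$ is a trial group. By Proposition \ref{criterion}(1), so is any non-trivial 3-group acting freely on the vertices, with any surjection $\rho$.

\subsection{The quotient graph}

As $P$ has odd order, it reverses no edge, and $Q=F/P$ is an abstract graph. We call its vertices \emph{sites}, and write $\Sigma$ for the set of sites. By Lemma \ref{basic}(1), a vertex stabilizer in $P$ has order one or three, and we call the site \emph{free} or \emph{axial} accordingly. A stabilizer of order three rotates its vertex and fixes one edge there, called an \emph{axis}. In $Q$ an axis joins two distinct axial sites. Let $Q^\circ$ be $Q$ with the axes deleted. In $Q^\circ$, free sites have degree four and axial sites have degree one.

A coloring $c\in X$ induces a cyclic order on the three transitions at each free site, which we call its \emph{sense} there. The senses can be chosen independently. For $x\in\Z_3^\Sigma$, let $c+x$ be the coloring obtained by adding $x_s$ to all colors above each site $s$. These are exactly the members of $X$ with the same senses as $c$.

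We use the following notation for a triple edge $e_0,e_1,e_2$ of $Q$ from $s$ to $s'$. Fix vertices $v,v'$ above $s,s'$. The lift of $e_j$ that starts at $v$ ends at $p_jv'$ for some $p_j\in P$, and we put $d_j=\rho(p_j)$. At a vertex above $s$, the transition corresponding to $e_j$ has color $\sigma_sj$ plus a constant, where $\sigma_s=\pm1$ records the sense at $s$. We define $\sigma_{s'}$ likewise.

Let $N$ be the group of automorphisms of $F$ that normalize both $P$ and $\ker\rho$. It acts on $Q$. For $b\in N$, define $\varepsilon(b)=\pm1$ by $\rho(bpb^{-1})=\varepsilon(b)\rho(p)$. When $P$ is free, $F\to Q$ is a regular covering and $N/P$ acts faithfully on $Q$. Each closed walk of $Q$ then has a \emph{voltage} $\rho(p)$, where $p$ takes the start of a lift to its end, and $b$ multiplies voltages by $\varepsilon(b)$.

The group
\[
\Gamma=\{(b,g)\in N\times\fS\mid\varepsilon(b)=\varepsilon(g)\}
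\]
acts on $X$ by $(b,g)c=g\circ c\circ b^{-1}$. For $h=(b,g)$ we put $\varepsilon(h)=\varepsilon(g)$, and we have
\begin{equation}\label{affine}
h(c+x)=hc+\varepsilon(h)\,x\circ b^{-1}.
\end{equation}
The normal subgroup $Z=P\times\Z_3$ acts by adding constant vectors, and $\Gamma/Z\cong N/P$.

\begin{definition}
A coloring $c\in X$ is \emph{chiral} if no $h\in\Gamma$ with $\varepsilon(h)=-1$ fixes it. It is \emph{tight} if $P$ is a Sylow 3-subgroup of $B(c)$.
\end{definition}

\begin{lemma}\label{frattini}
If $c\in X$ is not tight, then $P$ has index three in a trial group contained in $B(c)\cap N$. If $c$ is tight and chiral, then it is in Class III.
\end{lemma}

\begin{proof}
If $b\in B(c)$ normalizes $P$, then it normalizes $P\cap\ker\rho_c=\ker\rho$, and $(b,\rho_c(b))$ is an element of $\Gamma$ fixing $c$. The first statement follows because a proper subgroup of a 3-group is normal of index three in some larger subgroup.

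Suppose that $c$ is tight and $W(c)=\fS$. Then $P$ is a Sylow subgroup of $\rho_c^{-1}(\Z_3)$, which has index two in $B(c)$. By the Frattini argument, $P$ is normalized by a symmetry outside this subgroup, and so $c$ is not chiral.
\end{proof}

\subsection{Chiral colorings}

The next lemma is the averaging argument described in the introduction.

\begin{lemma}\label{fourier}
Let $\xi\in\Z_3^\Sigma$ have sum zero, let $c_0\in X$, and let $t_s$ be a transition above $s$ for each site $s$. Suppose that
\begin{enumerate}
\item no $b\in N$ satisfies $\xi\circ b=-\xi$, and
\item every 3-element $y\in N$ with $\xi\circ y=\xi$ satisfies $\sum_s\xi_s\bigl(c_0(yt_s)-c_0(t_s)\bigr)=0$.
\end{enumerate}
Then $X$ contains a chiral coloring.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the stabilizer in $\Gamma$ of the set $X_0=c_0+\Z_3^\Sigma$. On $X_0$ define
\[
\chi(c)=\omega^{\sum_s\xi_sc(t_s)}\qquad\text{and}\qquad\psi=\sum_{h\in\Gamma_0}\varepsilon(h)\,\chi\circ h.
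\]
By Equation \eqref{affine}, for $h=(b,g)$ the function $x\mapsto\chi(h(c_0+x))$ is a cube root of unity times the character of $\Z_3^\Sigma$ indexed by $\varepsilon(h)\,\xi\circ b$. By (1), this index is $\xi$ exactly when $\varepsilon(h)=1$ and $\xi\circ b=\xi$.

These elements form a subgroup $\Gamma_\xi$, on which $h\mapsto(\chi\circ h)/\chi$ is a homomorphism to the cube roots of unity. By (2) and $\sum\xi_s=0$, it is trivial on 3-elements, and hence trivial. Thus $\chi$ has coefficient $|\Gamma_\xi|$ in the expansion of $\psi$ in characters, and $\psi(c)\neq0$ for some $c$. Since $\psi(hc)=\varepsilon(h)\psi(c)$ and the stabilizer of $c$ lies in $\Gamma_0$, this $c$ is chiral.
\end{proof}

Call $Q$ a \emph{ring of length $m$} if either $P$ is free and $Q=R_m$, or $Q$ has $2m$ sites and all are axial. In the second case $Q$ is a cycle in which every other edge is an axis.

\begin{proposition}\label{chiral}
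If $Q$ has at least three sites, is not a ring, and is not $L_3$ or $D_3$, then $X$ contains a chiral coloring.
\end{proposition}

\begin{proof}
Call a path $s_1\cdots s_k$ in $Q^\circ$ \emph{suitable} if $k\geq3$, if non-consecutive sites on it are non-adjacent in $Q^\circ$ when $k\geq4$, and if every 3-element $y\in N$ that preserves $\{s_1,\dots,s_k\}$ fixes each $s_i$ and has the following property.
\begin{quote}
$(*)$ If $y$ rotates a free site $s_i$ of $Q$, then either a triple edge joins $s_i$ to $s_{i\pm1}$, or $i\in\{1,k\}$ and $y$ cyclically permutes three common neighbors of $s_1$ and $s_k$.
\end{quote}

We first show that a suitable path allows us to apply Lemma \ref{fourier}. Let $\xi$ be $\pm1$ on the path and $0$ elsewhere. If $k=4$, use the signs $+,-,-,+$. Otherwise use $\mu\in\{0,1,2\}$ minus signs, where $k-2\mu\equiv0\pmod3$. Condition (1) holds for $k=4$ because an automorphism of a path preserves its ends. It holds for $k\neq4$ because $k\neq2\mu$.

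Let $y$ be as in Condition (2), let $s$ be on the path, and let $v$ lie above $s$. If $s$ is free, take $p\in P$ with $yv=pv$. If $s$ is axial, take the $p\in P$ that agrees with $y$ on the half-edges at $v$. Put $q_s=\rho(p)$, which does not depend on $v$ because $\varepsilon(y)=1$. Then
\[
c_0(yt_s)-c_0(t_s)=q_s+\sigma_sr_s,
\]
where $r_s\in\Z_3$ is the amount by which $y$ rotates $s$ in $Q$, and $\sigma_s=\pm1$ is the sense at $s$ relative to the direction in which $r_s$ is measured. At an axial site the last term is absent.

If consecutive sites $s,s'$ are joined by one or two edges, then $y$ fixes these edges, and $q_s=q_{s'}$. If they are joined by a triple edge $E$, then $y$ takes $e_j$ to $e_{j+r_E}$ for some $r_E$. Comparing the ends of the lifted edges gives $q_{s'}-q_s=d_{j+r_E}-d_j$ for every $j$. It follows that $q_{s'}-q_s=r_E(d_1-d_0)$. Using $\sum\xi_s=0$ and $(*)$, we find that the sum in Condition (2) is
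\[
\sum_{E=ss'}r_E\,(\xi_s\sigma_s+\xi_{s'}\sigma_{s'}+C_E)+r\,(\xi_{s_1}\sigma_{s_1}+\xi_{s_k}\sigma_{s_k}).
\]
Here $E$ runs over the triple edges on the path, and the constants $C_E$ depend neither on $y$ nor on the senses. The last term is present only if the second alternative of $(*)$ occurs for some $y$, and $r$ is the amount by which $y$ rotates the three common neighbors. In that case $s_1$ and $s_k$ lie on no triple edge. So the brackets involve disjoint pairs of sites. Every element of $\Z_3$ is a sum of two signs, so we can choose the senses of $c_0$ to make every bracket vanish. Then Condition (2) holds.

It remains to find a suitable path. A 3-element that preserves an induced path fixes each of its sites, and $(*)$ then holds at the interior sites by Lemma \ref{basic}(3). So for an induced path only the ends need attention. In each case below we assume that the earlier cases do not apply.

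\mycase{1: there is an axial site.} Since $Q$ is not a ring, some component of $Q^\circ$ contains a free site. This component contains an axial site because $Q$ is connected, and a second one by parity of degrees. A shortest path between these two is suitable.

\mycase{2: a triple edge $s_1s_2$ lies in a triangle $s_1s_2s_3$.} The site $s_3$ lies on no triple edge. So a 3-element that preserves the triangle fixes its three sites and does not rotate $s_3$. The path $s_1s_2s_3$ is suitable.

\mycase{3: the simple graph underlying $Q$ has an induced cycle of length at least four.} Some site $s_0$ on the cycle lies on no triple edge, since otherwise $Q$ is a ring. Delete $s_0$ to obtain a path $s_1\cdots s_k$. Suppose that $y$ rotates $s_1$ and that $s_1s_2$ is not a triple edge. Then $y$ cyclically permutes three neighbors of $s_1$, one of which is $s_0$. As $y$ fixes $s_k$, all three are adjacent to $s_k$. The same holds at the other end, so the path is suitable.

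\mycase{4: the underlying simple graph is not complete.} By a theorem of Dirac \cite{Dir61}, a non-complete simple graph with no induced cycle of length at least four has two non-adjacent vertices whose neighborhoods are cliques. Neither of these sites can be rotated, since a triple edge there would lie in a triangle, and four distinct neighbors would give $Q=K_5$. A shortest path between them is suitable.

\mycase{5: the underlying simple graph is complete.} With three sites, $Q$ would be $L_3$ or $D_3$ or would fall under Case 2. With four sites, $Q$ is $K_4$ with a perfect matching doubled. Then $\Aut Q$ is a 2-group, and any path on three sites is suitable.

With five sites, $Q=K_5$, and we apply Lemma \ref{fourier} directly. Let $\xi$ be $1$ on $s_1,s_2,s_3$ and $0$ on $s_4,s_5$. Take a vertex $v$ above $s_4$. For $i\leq3$, let $t_{s_i}$ be the transition, at the neighbor of $v$ above $s_i$, that pairs the edges leading to $s_4$ and $s_5$. A 3-element $y$ preserving $\xi$ fixes $s_4$ and $s_5$. If $yv=pv$, then $p^{-1}y$ permutes the three transitions $t_{s_i}$. The sum in Condition (2) is therefore $3\rho(p)=0$.
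\end{proof}

\section{Graphs in Class III}\label{sec.III}

For a trial group of maximum order, every member of $X$ is tight. Proposition \ref{chiral} thus gives a Class III coloring unless the quotient is a ring or is very small. We deal with rings directly. For a small quotient we pass to a subgroup, and must then obtain tightness by other means.

\subsection{Rings}

\begin{lemma}\label{rings}
Suppose that $F$ has a trial group whose quotient is a ring of length $m\geq3$, or a free trial group with quotient $R_2$. Then $F$ has a Class III coloring.
\end{lemma}

\begin{proof}
Name the sites $u_1,v_1,\dots,u_m,v_m$ so that the edges $v_iu_{i+1}$ are the single edges of $R_m$ or the axes. Call their lifts \emph{links}. Any other edge $e$ of $F$ runs from a vertex above some $u_i$ to a vertex above $v_i$. At each end, consider the transition that pairs $e$ with the link, and let $\Delta(e)$ be its color at the second end minus its color at the first. This depends only on the image of $e$ in $Q$. On a triple edge $u_iv_i$,
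\begin{equation}\label{Delta}
\Delta(e_j)=(\sigma_{v_i}-\sigma_{u_i})j+d_j+\text{constant}.
\end{equation}
An element $h\in\Gamma$ fixing $c$ multiplies $\Delta$ by $\varepsilon(h)$ if it preserves the direction of the ring, and by $-\varepsilon(h)$ if it reverses it.

\mycase{$m\geq3$.} Choose $P$ of maximum order among the trial groups whose quotient is a ring of length $m$. On each triple edge choose the senses so that $\Delta(e_0)=\Delta(e_1)$. Let $\Delta_i$ be the value that $\Delta$ takes on the majority of the edges $u_iv_i$, or its only value there if the sites are axial. By adding constants at the sites $v_i$, arrange that
\[
(\Delta_1,\dots,\Delta_m)=(1,-1,0,\dots,0).
\]
An element $h$ fixing $c$ preserves the pair of non-zero positions. So it either fixes every site or reflects the ring and interchanges these positions. In both cases $\varepsilon(h)=1$, and so $c$ is chiral.

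If $c$ were not tight, the larger trial group of Lemma \ref{frattini} would fix every site. It would have the same orbits on vertices as $P$, with larger stabilizers. Its quotient would then be a ring of $2m$ axial sites, contrary to the choice of $P$.

\mycase{$m=2$.} Suppose first that $d_j$ is constant on both triple edges. Then $F/\ker\rho=R_6$. If $\ker\rho$ is non-trivial, it is a free trial group. If it is trivial, then $F=R_6$, and an automorphism that rotates every vertex generates a trial group. Either way the previous case applies.

So assume that $d_j$ is not constant on $u_1v_1$. We choose senses with $\sigma_{u_1}=\sigma_{v_1}$ and $\sigma_{u_2}\neq\sigma_{v_2}$, and distinguish one edge of each triple. If exactly two of the $d_j$ are equal, distinguish the third edge. Otherwise $d_j$ is an affine function of $j$. By Equation \eqref{Delta}, the senses can then be chosen, subject to our requirement, so that $\Delta$ takes three different values. We distinguish the edge with $\Delta=0$.

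An element of $\Gamma$ fixing $c$ preserves each triple edge, since the senses agree on only one of them. It also preserves the distinguished edges. If it is a 3-element, it therefore acts trivially on $Q$, and so $c$ is tight.

Each vertex of $F$ has a transition that pairs its link with the lift of a distinguished edge. Let $\lambda_i$ be the increase in the color of this transition along a link from $v_i$ to $u_{i+1}$. Adding $1$ at both $u_2$ and $v_2$ preserves $\Delta$ and adds $(1,-1)$ to $(\lambda_1,\lambda_2)$, so we may assume $\lambda_1\neq\lambda_2$. Suppose that $h$ fixes $c$ and $\varepsilon(h)=-1$. If $h$ fixes every site, then $\lambda_1=\lambda_2=0$. Otherwise $h$ interchanges $u_i$ and $v_i$ for both $i$, and again $\lambda_1=\lambda_2$. So $c$ is chiral.
\end{proof}

\subsection{Covers of small quotients}

We next average in characteristic three. As usual for such trace maps, the average vanishes wherever a stabilizer has order divisible by three, and this gives tightness together with chirality.

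\begin{lemma}\label{trace}
Suppose that $P$ is free, that $Q$ has at least six sites, and that no 3-element of $\Aut Q$ rotates a site. Then $F$ has a Class III coloring.
\end{lemma}

\begin{proof}
Fix $c_0\in X$, let $\Gamma_0$ be the stabilizer of $X_0=c_0+\Z_3^\Sigma$, and let $A=\Gamma_0/Z\leq\Aut Q$. Choose distinct sites $r,s_1,s_2,s_3$ with $s_1$ adjacent to $r$ and $s_2$ not adjacent to $r$. Define functions from $X_0$ to $\Z_3$ by
\[
\varphi(c_0+x)=\prod_{i=1}^3(x_{s_i}-x_r)\qquad\text{and}\qquad\psi=\sum_{h\in A}\varepsilon(h)\,\varphi\circ h.
\]
The sum makes sense because $\varphi$ is $Z$-invariant. By Equation \eqref{affine}, the cubic part of $\varepsilon(h)\,\varphi\circ h$ is $\varphi$ with its variables permuted. So the coefficient of $x_r^2x_{s_1}$ in $\psi$ is the number of $h\in A$ with $hr=r$ and $hs_1\in\{s_1,s_2,s_3\}$. Since $hs_1=s_2$ cannot occur, this is once or twice the order of the subgroup fixing $r$ and $s_1$. That order is prime to three by Lemma \ref{basic}(2). Reduction modulo the relations $x_s^3=x_s$ does not affect this coefficient, so $\psi(c)\neq0$ for some $c$.

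Let $S\leq A$ be the stabilizer of the set $Zc$. Grouping the terms of $\psi(c)$ by cosets of $S$ shows that $\sum_{h\in S}\varepsilon(h)\neq0$ in $\Z_3$. Hence $\varepsilon$ is trivial on $S$, and $|S|$ is prime to three. By Lemma \ref{frattini}, $c$ is chiral and tight, and is in Class III.
\end{proof}

We list some connected regular threefold covers by their voltages in $\Z_3$. The covers of $L_1$ are $L_3$ and $D_3$. For $R_1$, the voltages of the four edges may be normalized to $0001$, $0011$ or $0012$, giving $R_3$, $D_6$ and $K^+$. For $L_2$, if both loops have voltage zero we obtain $L_6$. If both have non-zero voltage we obtain $\Pi^+$ or the octahedron, according as the double edge has zero or non-zero voltage. There remain two covers in which exactly one loop has non-zero voltage.

\begin{lemma}\label{covers}
Let $Q'\neq R_3$ be a connected regular threefold cover of $R_1$, $L_2$, $L_3$ or $D_3$. Then no automorphism of $Q'$ rotates a vertex.
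\end{lemma}

\begin{proof}
There are no three parallel edges in $Q'$. By Lemma \ref{basic}(3), a rotated vertex would have four distinct neighbors, and the simple graph $J$ that they induce would have an automorphism of order three. So $J$ would have no edges, or contain a triangle, or have a vertex of degree three. In $D_6$ and $K^+$ no vertex has four distinct neighbors. In a cover of $L_2$, the graph $J$ is a path or cycle on four vertices. In a cover of $L_3$, it has one edge or two disjoint edges. In a cover of $D_3$, it is bipartite with two vertices in each of two fibers, and it has an edge because the edges between these fibers include a perfect matching. None of these is possible.
\end{proof}

\subsection{Graphs with at most nine edges}

\begin{lemma}\label{small}
Suppose that $F$ has a free trial group $P$ of order three with quotient $L_1$, $R_1$, $L_2$, $L_3$ or $D_3$, and that $F$ is not listed in Theorem \ref{main}(2b). Then $F$ has a Class III coloring.
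\end{lemma}

\begin{proof}
The number $n$ of vertices of $F$ is $3$, $6$ or $9$.

\mycase{$n=6$.} For $R_3$, apply Lemma \ref{rings} to an automorphism that rotates every vertex. For the other three graphs $Q=L_2$. Here $N/P$ is a 2-group, so every member of $X$ is tight, and we need only find a chiral one.

If exactly one loop has non-zero voltage, then $N$ fixes both sites. Let $t_1,t_2$ be lifts of the two special transitions of $Q$. Each $h\in\Gamma$ acts on the value $c(t_1)-c(t_2)$ by an affine map with linear part $\varepsilon(h)$, and $Z$ acts trivially. These maps form a 2-subgroup of $\fS$, so at most one of them has linear part $-1$. A coloring whose value is not fixed by such a map is chiral.

For the octahedron, both loops and the double edge have non-zero voltage. An element $b\in N$ that fixes both sites acts trivially on $Q$ if $\varepsilon(b)=1$. If $\varepsilon(b)=-1$, it reverses both loops and interchanges the parallel edges. It then fixes every transition of $Q$, so $(b,g)$ reverses both senses and fixes no coloring. The elements with $\varepsilon(b)=-1$ that interchange the sites all act in the same way on $Q$. Choose $c$ so that this action carries the sense at the first site to the sense at the second. Since $g$ reverses senses, $c$ is chiral.

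\mycase{$n=3$ or $9$.} If $n=3$, then $F=D_3$. Let $n=9$. If $|N/P|$ is prime to three, then every member of $X$ is tight, and Lemma \ref{fourier} applies with $\xi=(1,1,1)$. Otherwise a subgroup of $N$ of order nine acts regularly on the vertices, and $F$ is a Cayley graph of $\Z_3^2$ or $\Z_9$ with two generators. For $\Z_9$ the generators can be normalized to $1$ and one of $0,1,2,3$, since multiplication by $2$ takes $\{\pm1,\pm4\}$ to $\{\pm2,\pm1\}$. As $L_9$ is excluded, $F$ is the Cartesian product of two triangles, or $D_9$, or one of the circulants $C_9(1,2)$ and $C_9(1,3)$.

In the product of two triangles, each vertex $(i,j)\in\Z_3^2$ has a transition that follows its two triangles. Give this transition the color $i+x_j$, where $(x_0,x_1,x_2)=(0,0,1)$. Extend this to a coloring for which translation by $(1,0)$ is a triality. The multisets of colors on the six triangles are $012$ (three times), $001$, $112$ and $220$. Since $\tau$ takes $001$ to $002$, the coloring is not self-Petrial.

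The graphs $D_3$, $D_9$, $C_9(1,2)$ and $C_9(1,3)$ have self-trial colorings, and we show that none of their colorings has a self-twuality of order two. Let $\theta(b)$ be the product of the signs of $b\in\Aut F$ as a permutation of $\T$ and as a permutation of the vertices. If $b\in B(c)$, then identifying $\T$ with $V(F)\times\Z_3$ through $c$ gives $\theta(b)=\varepsilon(\rho_c(b))^n$. As $n$ is odd, it suffices to show that $\theta$ is trivial.

In each of the two circulants, the two kinds of edges lie in different numbers of triangles. So in all four graphs $\Aut F$ is generated by the dihedral maps $i\mapsto\pm i+k$ and, for $D_n$, the interchanges of parallel edges. The dihedral maps preserve a translation-invariant coloring, because $i\mapsto-i$ acts as a double transposition on the half-edges at $0$. An interchange of parallel edges induces two transpositions on $\T$. Hence $\theta$ is trivial.
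\end{proof}

\begin{lemma}\label{exceptions}
None of $R_1,R_2,L_3,L_6,L_9,D_6,K^+,\Pi^+$ has a Class III coloring.
\end{lemma}

\begin{proof}
We saw in Proposition \ref{classI} that every coloring of $R_1$ or $R_2$ has a self-twuality of order two.

Let $(x_i)$ be the word of a self-trial coloring of $L_3$, $L_6$ or $L_9$. A Sylow 3-subgroup of $B(c)$ acts on the cycle by rotations, and a generator of this action gives $x_{i+k}=x_i\pm1$ for some $k\leq3$ and a fixed sign. The differences $y_i=x_{i+1}-x_i$ have period $k$ and non-zero sum over a period. So they take at most two values, and there is a $j$ with $y_i=y_{j-i}$ for all $i$. Then $x_i+x_{j+1-i}$ is constant. By Example \ref{words}, the coloring has a self-twuality of order two.

Each remaining graph has vertices $u_i,v_i$ for $i\in\Z_3$, and double edges $u_iv_i$. The other edges are double edges $v_iu_{i+1}$ in $D_6$, edges $u_iv_j$ with $i\neq j$ in $K^+$, and triangles on the $u_i$ and on the $v_i$ in $\Pi^+$. Let $a$ add $1$ to subscripts, and let $\beta$ interchange $u_i$ with $v_{-i}$. Number the two edges of each double edge, and let $a$ and $\beta$ preserve the numbers. Then $\beta^2=1$ and $\beta a\beta=a^{-1}$. Let $\phi$ interchange the two edges $u_iv_i$ for every $i$.

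In each graph $\langle a\rangle$ is a Sylow 3-subgroup of $\Aut F$. So up to isomorphism a self-trial coloring satisfies $c\circ a=c\pm1$. Let $x,x'$ be the colors of the special transitions at $u_0,v_0$, and put $g(i)=x+x'-i$ and $c'=g\circ c\circ\beta$. Then $c'$ transforms under $a$ as $c$ does, and it agrees with $c$ on all special transitions. Since $g$ and $\beta$ are involutions, $c'$ agrees with $c$ at $u_0$ if and only if it does so at $v_0$. Hence $c'=c$ or $c'=c\circ\phi$, and $g\in W(c)$.
\end{proof}

We can now complete the proof of Theorem \ref{main}.

\begin{proposition}\label{classIII}
Suppose that $F$ has a self-trial coloring. Then it has a Class III coloring if and only if it is not one of the eight graphs in Lemma \ref{exceptions}.
\end{proposition}

\begin{proof}
One direction is Lemma \ref{exceptions}. For the other, let $P$ be a trial group of maximum order, so that every member of $X$ is tight. By Proposition \ref{chiral} and Lemmas \ref{frattini} and \ref{rings}, we may assume that $Q$ has at most two sites, is a ring of length two, or is $L_3$ or $D_3$.

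If $Q$ has an axial site, it is a ring of length $m\leq2$. Then $\ker\rho$ acts freely with quotient $R_m$, and it is non-trivial because $F\neq R_m$. Replacing $P$ by $\ker\rho$ in this case, we have a free trial group $P$ whose quotient is one of $L_1,R_1,L_2,L_3,D_3,R_2$. Lemma \ref{rings} disposes of $R_2$.

If $|P|\geq9$ and the quotient is $L_1$, replace $P$ by a subgroup of index three, whose quotient is $L_3$ or $D_3$. If now $|P|=3$, Lemma \ref{small} applies. Otherwise a subgroup of index three in $P$ is a free trial group, and its quotient $Q'$ is a connected regular threefold cover of $R_1$, $L_2$, $L_3$ or $D_3$. If $Q'=R_3$ we apply Lemma \ref{rings}, and if not we apply Lemmas \ref{covers} and \ref{trace}.
\end{proof}

\section{New Class III graphs}\label{sec.new}

\subsection{Examples from automorphisms}

In \cite[Theorem 5.6 and Proposition 7.1]{AEM}, automorphisms of order three are used to find Class III graphs in the orbits of one family of bouquets. The same conclusion holds in general.

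\begin{corollary}
Let $G$ be a connected ribbon graph with at least ten edges. If $G$ is self-trial or has an automorphism of order three, then some twisted dual of $G$ is in Class III.
\end{corollary}

\begin{proof}
An automorphism of $G$ of order three fixes no vertex of the medial graph, by Lemma \ref{basic}(1). Now apply Proposition \ref{criterion}(2) and Theorem \ref{main}.
\end{proof}

The plane star with nine edges has medial graph $L_9$, so the bound is sharp.

\begin{corollary}
There is a connected Class III ribbon graph with $n$ edges if and only if $n=3$ or $n\geq5$.
\end{corollary}

\begin{proof}
An automorphism as in Proposition \ref{criterion}(2) fixes an even number of vertices, since they are paired by axes, and this number is congruent to $n$ modulo three. That is impossible for $n=1$, and it forces $F=R_1$ or $R_2$ for $n=2$ or $4$. For existence, apply Theorem \ref{main} to $R_3$, to $D_{3k}$ with $k\neq2$, and to the graphs on $3k+2$ and $3k+4$ vertices obtained from $R_1$ and $R_2$ by inserting $k\geq1$ looped vertices into each edge of one triple edge.
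\end{proof}

\subsection{Canonically self-trial graphs}

A ribbon graph is canonically self-trial in the sense of \cite{AEM} exactly when its coloring has a symmetry $b$ that fixes every vertex of $F$ and for which $\rho_c(b)$ has order three.

\begin{theorem}\label{canonical}
A connected ribbon graph is canonically self-trial if and only if its medial graph is some $R_m$ and all its labels $w_1,\dots,w_m$ lie in $\Z_3$. It is then in Class III if and only if neither $(-w_1,\dots,-w_m)$ nor $(w_m,\dots,w_1)$ is a cyclic shift of $(w_1,\dots,w_m)$. In particular, there is a connected canonically self-trial Class III graph with $n$ edges if and only if $n$ is even and $n\geq6$.
\end{theorem}

\begin{proof}
Such a symmetry rotates every vertex. By Lemma \ref{basic}(3), every vertex lies on three parallel edges, and so $F=R_m$. Let $g\in\fS$ have order three. There is a permutation $\pi$ of a triple edge with $c_u\pi=gc_u$ and $c_v\pi=gc_v$ if and only if $c_vc_u^{-1}$ commutes with $g$, that is, lies in $\Z_3$. This proves the first statement.

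Conjugation by $\tau$ negates $\Z_3$, so the second statement follows from Example \ref{words}. A word of length at most two is a cyclic shift of its reversal, while $(0,\dots,0,1,-1)$ satisfies the condition for every $m\geq3$.
\end{proof}

\begin{example}
List the edge ends around each vertex, with a minus sign for a twisted edge, as in \cite{AEM}. The word $(0,1,-1)$ gives the canonically self-trial Class III graph
\[
[1,2,-3,4,-3,4,5,-6,5,-6]\ [1,2].
\]
Both it and its dual have a vertex of degree two. Neither six-edge graph in the census in \cite[Section 7.1]{AEM} has such a vertex, so that census, as printed in the arXiv version, is incomplete.
\end{example}

\section{Further directions}\label{sec.further}

Theorem \ref{main} decides which classes occur in an orbit, but not how often. It would be interesting to know whether, uniformly over large orbits, almost all of the self-trial graphs in an orbit are in Class III. One may also ask which classes remain when the graph is required to be orientable.

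Since the criterion of \cite{AEM} extends to delta-matroids \cite{LJY}, it is natural to seek an analog of Theorem \ref{main} for connected vf-safe delta-matroids. Our proofs use the medial graph throughout, and we do not know whether the list of exceptions is finite in that setting.

\end{document}
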